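\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\lambda}

\title{Small eigenvalues of Hankel matrices and a conjecture of Chen and Lawrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen and Lawrence conjectured in 1999 that for the weight $e^{-\sqrt t}$, which lies on the border between determinacy and indeterminacy, the smallest eigenvalue of the Hankel matrix of order $N+1$ is asymptotic to $8\pi\sqrt{\log N}\,(4\pi eN)^{-2/\pi}$. We prove the conjecture. It is a special case of an asymptotic formula, with the exact constant, for the $k$th smallest eigenvalue. The formula holds for all determinate even weights $e^{-Q}$ such that $xQ'(x)$ is continuous, increasing and of polynomial growth, for their perturbations of Szeg\H{o} type, and for the corresponding measures on the half-line.
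\end{abstract}

\section{Introduction}

Szeg\H{o} \cite{Sz} initiated the study of the small eigenvalues of the Hankel matrices
\begin{equation}\label{eq:H}
\mathcal H_N=(q_{j+k})_{j,k=0}^N,\qquad q_n=\int_{-\infty}^\infty x^n\,d\mu(x).
\end{equation}
Here $\mu$ is a positive measure with infinite support and moments of every order. We list the eigenvalues as $0<\la_{N,0}\le\la_{N,1}\le\dots\le\la_{N,N}$. The symbol $\sim$ means that the quotient tends to $1$ as $N\to\infty$.

Szeg\H{o} found the asymptotics of $\la_{N,0}$ for Lebesgue measure on an interval and for the Hermite and Laguerre weights. Widom and Wilf \cite{WW} treated weights on a compact interval under Szeg\H{o}'s condition. For unbounded support the answer depends on the moment problem: by a theorem of Berg, Chen and Ismail \cite{BCI}, $\la_{N,0}\to0$ if and only if $\mu$ is determinate. The decay can be arbitrarily slow or fast, see \cite{BS1}.

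Chen and Lawrence \cite{CL} considered the weights $e^{-t^\beta}$ on $(0,\infty)$, which are determinate exactly for $\beta\ge1/2$. For $\beta>1/2$ they derived a formula for $\la_{N,0}$ from a Coulomb fluid approximation. For the critical value $\beta=1/2$ they conjectured that
\begin{equation}\label{eq:conj}
\la_{N,0}\sim 8\pi\,\frac{\sqrt{\log(4\pi eN)}}{(4\pi eN)^{2/\pi}}.
\end{equation}
Chen and Lubinsky \cite{CLu} later determined $\la_{N,0}$ up to bounded factors for a class of smooth even weights. The class contains $e^{-|x|^{2\beta}}$ for $\beta>1/2$, but not for $\beta=1/2$. The exponent in \eqref{eq:conj} is supported by the large scale computations in \cite{CSZ}. To our knowledge the conjecture has not been proved.

We shall deduce it from a counterpart of the Widom--Wilf theorem for unbounded support. Let
$$
d\mu(x)=e^{-Q(x)}\bigl(h(x)\,dx+d\sigma(x)\bigr),\qquad
Q(x)=\int_0^{|x|}\frac{\psi(t)}{t}\,dt<\infty,
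$$
where $h\ge0$ and $\sigma$ is a positive singular measure. Throughout we assume, for some integer $m\ge1$ and some $0<\rho<1$:
\begin{enumerate}
\item[(a)] $\psi\ge0$ is continuous and non-decreasing on $[0,\infty)$, and $\psi(t)=O(t^m)$ as $t\to\infty$.
\item[(b)] $\int_1^\infty\psi(t)t^{-2}\,dt=\infty$.
\item[(c)] $\int(1+x^2)^{-m}\bigl(h\,dx+d\sigma\bigr)<\infty$.
\item[(d)] $\log h$ is locally integrable, and $h(x)\ge\exp(-|x|^\rho)$ for large $|x|$.
\end{enumerate}
By (c) and (d) the function $\log h(x)/(1+x^2)$ is integrable. Condition (b) excludes no determinate measure, because without it $\mu$ is indeterminate by Krein's criterion.

Define
$$
n(s)=\frac1\pi\int_0^s\frac{\psi(t)\,dt}{\sqrt{s^2-t^2}}
=\frac1\pi\int_0^{\pi/2}\psi(s\sin\theta)\,d\theta,
\qquad a_t=\min\{s: n(s)=t\},
$$
so that $a_t$ is the Mhaskar--Rakhmanov--Saff number, and put
$$
T_N=\int_0^N\arsinh\frac1{a_t}\,dt,\qquad
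S=\exp\Bigl(\frac1\pi\int_{-\infty}^\infty\frac{\log h(x)}{1+x^2}\,dx\Bigr),
$$
\begin{equation}\label{eq:ell}
\ell_{N,k}=\frac{8^{k+1}\pi^{3/2}}{k!}\,S\,T_N^{k+1/2}e^{-2T_N}.
\end{equation}
The main results are the following three theorems, in which $k\ge0$ is fixed.

\begin{thm}\label{thm:line}
For the measure $\mu$ we have $\la_{N,2k}\sim\la_{N,2k+1}\sim\ell_{N,k}$.
\end{thm}

\begin{thm}\label{thm:half}
Suppose that $\mu$ is symmetric, and let $\nu$ be its image under $x\mapsto x^2$. For the measure $\nu$ we have $\la_{N,k}\sim\ell_{2N,k}$.
\end{thm}

\begin{thm}\label{thm:conj}
The conjecture \eqref{eq:conj} is true. More generally, for the weight $t^\alpha e^{-\sqrt t}$ on $(0,\infty)$ with $\alpha>-1$,
$$
\la_{N,k}\sim\frac{8\pi}{k!}\Bigl(\frac8\pi\Bigr)^k\,
\frac{(\log N)^{k+1/2}}{(4\pi eN)^{2/\pi}}.
$$
\end{thm}

The exponent $T_N$ already occurs in the estimates of \cite{CLu}. Our theorems add the exact constant, the higher eigenvalues, rough weights and singular parts, and they reach down to the border of determinacy. They do not cover functions $Q$ of faster than polynomial growth, some of which are treated in \cite{CLu}.

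One step of the method parallels the proof by Berg and Szwarc \cite{BS} that indeterminate Hankel forms are closable. In the indeterminate case the polynomials lie in a reproducing kernel Hilbert space of holomorphic functions, so the norm of $L^2(\mu)$ controls every Taylor coefficient. This fails for our measures, but it can be restored by dividing the polynomials of degree at most $N$ by an explicit function $\Phi_N$. In the limit the quotients fill two copies of the Hardy space, one for each half-plane, and the eigenvalues are read off from their Taylor coefficients at $\pm i$. We use no known asymptotics of orthogonal polynomials, such as those in \cite{KM} for Freud weights.

The rest of this section collects the notation and the standard facts that are needed. The norm and the scalar product of $L^2(\mu)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Let $\mathcal P_N$ be the space of complex polynomials of degree at most $N$, and put
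$$
p^*(z)=\overline{p(\bar z)},\qquad
\|p\|_\T^2=\frac1{2\pi}\int_0^{2\pi}|p(e^{i\theta})|^2\,d\theta .
$$
By Parseval's formula, $\la_{N,j}$ are the min-max values of $\|p\|^2/\|p\|_\T^2$ on $\mathcal P_N$.

The function $n$ is continuous and non-decreasing, $a_t\le s$ is equivalent to $t\le n(s)$, and
\begin{equation}\label{eq:n}
\tfrac13\psi(s/2)\le n(s)\le\tfrac12\psi(s).
\end{equation}
It follows that $\log a_t$ is integrable at $t=0$, that $a_t\to\infty$ and, by (b), that $\int_1^\infty dt/a_t=\infty$. Hence $T_N\to\infty$ and $T_{N+1}-T_N\to0$.

Let $\C_+$ be the upper half-plane and let $\gamma(z)=-i\arcsin z$ be the principal branch, extended continuously to $\overline{\C_+}$. Its real part is the Green function $V(z)=\log|z+\sqrt{z^2-1}|\ge0$ of the complement of $[-1,1]$. As in the theory of equilibrium measures, cf.\ \cite{BR}, we form
$$
G_N(z)=\int_0^N\gamma(z/a_t)\,dt\quad(z\in\overline{\C_+}),\qquad
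U_N(z)=\int_0^NV(z/a_t)\,dt\quad(z\in\C).
$$
Then $\re G_N=U_N$ and $G_N(i)=T_N$. The function $U_N$ is continuous, harmonic off $[-a_N,a_N]$, and symmetric about both axes. For fixed $N$,
\begin{equation}\label{eq:growth}
U_N(z)=N\log(1+|z|)+O(1).
\end{equation}
For $x>0$ Tonelli's theorem gives
$$
\int_0^\infty V(x/a_t)\,dt=\int_0^x\frac{x\,n(s)\,ds}{s\sqrt{x^2-s^2}}
=\frac1\pi\int_0^x\psi(t)\int_t^x\frac{x\,ds}{s\sqrt{(x^2-s^2)(s^2-t^2)}}\,dt,
$$
and the inner integral is $\pi/(2t)$. Therefore
\begin{equation}\label{eq:UQ}
2U_N\le Q\ \text{ on }\R,\qquad 2U_N=Q\ \text{ on }[-a_N,a_N].
\end{equation}
Uniformly on compact subsets of $\overline{\C_+}$ we have
\begin{equation}\label{eq:loc}
\gamma(z/s)=\bigl(-iz+O(s^{-2})\bigr)\arsinh\frac1s\quad(s\to\infty),
\qquad\text{hence}\quad \frac{G_N(z)}{T_N}\to-iz .
\end{equation}

Let $H^2$ be the Hardy space of $\C_+$ with the norm of $L^2(dx)$, see \cite{G}. Its reproducing kernel and an orthonormal basis are
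$$
K_w(z)=\frac{i}{2\pi(z-\bar w)},\qquad
e_j(z)=\frac1{\sqrt\pi}\frac{(z-i)^j}{(z+i)^{j+1}},\quad j\ge0.
$$
We need two classical theorems. By the theorem of F.~and M.~Riesz, a finite complex measure which annihilates $e^{irx}$ for all $r\ge0$ is absolutely continuous. By the Beurling--Lax theorem, the functions $e^{irz}f$, $r\ge0$, span a dense subspace of $H^2$ when $f\in H^2$ is outer.

Finally, let $D$ be the outer function in $\C_+$ with $|D|^2=h$ on $\R$ and $D(i)>0$, and define
\begin{equation}\label{eq:Phi}
\Phi_N=e^{G_N}/D,\qquad\text{so that}\quad |\Phi_N(i)|^{-2}=Se^{-2T_N}.
\end{equation}
Constants $C$ are independent of $N$.

\section{Proofs}

The main step is to construct polynomials which imitate $e^{G_N}$. We use the transfer matrices of a Stieltjes string. Step 2 below is a bounded variation argument of the kind found in \cite{MNT}.

\begin{lem}\label{lem:E}
There are polynomials $E_N\in\mathcal P_N$, defined for large $N$, and a bounded outer function $F$, continuous and without zeros on $\overline{\C_+}$, such that $E_Ne^{-G_N}\to F$ uniformly on compact subsets of $\overline{\C_+}$ and
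\begin{equation}\label{eq:Ebound}
|E_N(x)|\le C(1+|x|)^{-m}e^{U_N(x)},\qquad x\in\R.
\end{equation}
\end{lem}

\begin{proof}
Put $L=2m+1$, $s_j=a_{L+2j}$ and
$$
M(u)=\begin{pmatrix}1&0\\-u&1\end{pmatrix}
\begin{pmatrix}1&2u\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-u&1\end{pmatrix}
=\begin{pmatrix}1-2u^2&2u\\-2u(1-u^2)&1-2u^2\end{pmatrix}.
$$
Define real polynomials by
$$
\begin{pmatrix}A_0\\B_0\end{pmatrix}=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\begin{pmatrix}A_j\\B_j\end{pmatrix}=M(z/s_j)\begin{pmatrix}A_{j-1}\\B_{j-1}\end{pmatrix}.
$$
By induction $\deg A_j\le2j$ and $\deg B_j\le2j+1$. For $N\ge L+2$ let
$$
l=\lfloor(N-L)/2\rfloor,\qquad E_N=A_l+iB_l\in\mathcal P_N.
$$

For $z\in\overline{\C_+}$ write $\gamma_j=\gamma(z/s_j)$ and $c_j=\cosh\gamma_j$, so that $c_j^2=1-z^2/s_j^2$. Substituting $u=\sin\theta$ in $M(u)$ we find
\begin{equation}\label{eq:diag}
c_jA_j\pm iB_j=e^{\pm2\gamma_j}\,(c_jA_{j-1}\pm iB_{j-1}).
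\end{equation}
Put $\Gamma_l=2(\gamma_1+\dots+\gamma_l)$. If $z$ is real or purely imaginary, then $V(z/a_t)$ decreases with $t$, and comparison of the sum with the integral gives
\begin{equation}\label{eq:sum}
U_N(z)-U_{L+2}(z)\le\re\Gamma_l(z)\le U_N(z)-U_L(z).
\end{equation}

{\it Step 1: the bound on $\R$.} Fix $z=x\in\R$ and put
$$
\eta=\frac1{2+\psi(2|x|)},\qquad d_j=\max(|c_j|,\eta),\qquad
|(A,B)|_d^2=d^2|A|^2+|B|^2 .
$$
If $|c_j|\ge\eta$, then \eqref{eq:diag} and the parallelogram law show that $M(x/s_j)$ has norm at most $e^{2\re\gamma_j}$ with respect to $|\cdot|_{d_j}$.

If $|c_j|<\eta$, then $u=x/s_j$ satisfies $3/4<u^2<5/4$. In the coordinates $(\eta A,B)$ the matrix becomes
$$
\begin{pmatrix}-1+2c_j^2&2u\eta\\-2uc_j^2/\eta&-1+2c_j^2\end{pmatrix},
$$
whose norm is at most $1+4\eta$. Such an index has $s_j\le2|x|$, so by \eqref{eq:n} there are at most $\psi(2|x|)$ of them. Together they contribute a factor of at most $e^4$.

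Passing from $|\cdot|_d$ to $|\cdot|_{d'}$ costs at most the factor $\max(1,d'/d)$. The numbers $|c_j|$ decrease as long as $s_j\le|x|$, and afterwards they increase and stay below $1$. So the sequence $d_1,\dots,d_l,1$ is first non-increasing and then non-decreasing, and all the changes of norm together cost at most $1/\eta$. Since $|(A_0,B_0)|_{d_1}\le1+|x|/s_1$ and $|E_N(x)|=|(A_l,B_l)|_1$, we obtain
$$
|E_N(x)|\le e^4\bigl(2+\psi(2|x|)\bigr)(1+|x|/s_1)\,e^{\re\Gamma_l(x)}.
$$
Now \eqref{eq:Ebound} follows from (a), \eqref{eq:sum} and \eqref{eq:growth} for $U_L$.

{\it Step 2: convergence.} If $\im u\ge0$, none of the three factors of $M(u)$ decreases $\im(A\overline B)$. Since also $\det M(u)=1$, we have on $\overline{\C_+}$
\begin{equation}\label{eq:HB}
|A_j+iB_j|^2=|A_j|^2+|B_j|^2+2\im(A_j\overline{B_j})\ge|A_j|^2+|B_j|^2>0.
\end{equation}
Let $z$ vary in a compact subset of $\overline{\C_+}$ and put $W_j=c_jA_j+iB_j$. As $c_j\to1$, \eqref{eq:HB} shows that $W_j/(A_j+iB_j)\to1$, and that $W_j\ne0$ and $|A_j|\le2|W_j|$ for large $j$. For such $j$, \eqref{eq:diag} gives
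$$
\frac{W_je^{-\Gamma_j}}{W_{j-1}e^{-\Gamma_{j-1}}}
=1+(c_j-c_{j-1})\frac{A_{j-1}}{W_{j-1}}
=1+O\bigl(s_{j-1}^{-2}-s_j^{-2}\bigr).
$$
The error terms are summable, so $E_Ne^{-\Gamma_l}$ converges uniformly to a limit without zeros. Moreover
$$
G_N-\Gamma_l=G_L+\sum_{j=1}^l\int_{L+2j-2}^{L+2j}\bigl(\gamma(z/a_t)-\gamma_j\bigr)\,dt
+\int_{L+2l}^N\gamma(z/a_t)\,dt
$$
converges uniformly, because the $j$th term is $O(s_{j-1}^{-1}-s_j^{-1})$ for large $j$ and the last term tends to $0$. Thus $E_Ne^{-G_N}$ converges to a continuous function $F$ without zeros, holomorphic in $\C_+$.

{\it Step 3: $F$ is outer.} Each $E_Ne^{-G_N}$ is bounded in $\C_+$ by \eqref{eq:growth}, and is therefore bounded there by the constant in \eqref{eq:Ebound}. So $\log(C/|F|)$ is non-negative, harmonic and continuous up to $\R$. It is then the Poisson integral of its boundary values plus $b\im z$ with $b\ge0$, and we must show that $b=0$.

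For $z=iy$, $y>0$, the recurrence gives $A_j>0$ and $iB_j\ge0$, while $c_j$ decreases to $1$. By \eqref{eq:diag} and induction,
$$
A_j+iB_j\ge A_j+iB_j/c_j\ge e^{\Gamma_j}.
$$
Hence $|F(iy)|\ge e^{-U_{L+2}(iy)}$ by \eqref{eq:sum}, and $b=0$ by \eqref{eq:growth}.
\end{proof}

Lowering the degree of $E_N$ multiplies the limit $F$ by an exponential. Combined with the Kolmogorov--Krein argument from prediction theory, this produces all of $H^2$.

\begin{lem}\label{lem:J}
For every $f\in H^2$ one can choose polynomials $J_Nf\in\mathcal P_N$ such that $J_Nf/\Phi_N\to f$ locally uniformly in $\C_+$ and, for all $f,g\in H^2$,
\begin{equation}\label{eq:J}
\langle J_Nf,J_Ng\rangle\to\langle f,g\rangle_{H^2},\qquad
\langle J_Nf,(J_Ng)^*\rangle\to0 .
\end{equation}
\end{lem}

\begin{proof}
Let $r\ge0$. Since $T_N\to\infty$ and $T_{N+1}-T_N\to0$, there are integers $N'\le N$ with $N'\to\infty$ and $T_N-T_{N'}\to r$. By \eqref{eq:loc} we have $G_{N'}-G_N\to irz$, so $E_{N'}e^{-G_N}\to e^{irz}F$. The bound \eqref{eq:Ebound} remains true for $E_{N'}$, since $U_{N'}\le U_N$.

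Let $\varphi$ be a finite linear combination of the functions $e^{irz}$, $r\ge0$. We have shown that there are $p_N\in\mathcal P_N$, satisfying a bound of the form \eqref{eq:Ebound}, with $p_Ne^{-G_N}\to\varphi F$ uniformly on compact subsets of $\overline{\C_+}$. In particular $p_N/\Phi_N\to\varphi FD$ locally uniformly in $\C_+$. Write $\vartheta_N=\im G_N$ on $\R$ and
$$
\Delta_N(p,f)=\int|De^{-Q/2-i\vartheta_N}p-f|^2\,dx+\int|p|^2e^{-Q}\,d\sigma .
$$
By \eqref{eq:UQ}, (c) and dominated convergence,
\begin{equation}\label{eq:Delta}
\Delta_N(p_N,f)\to\int|\varphi FD-f|^2\,dx+\int|\varphi F|^2\,d\sigma .
\end{equation}

The function $FD$ is outer and has square integrable boundary values, so it lies in $H^2$. The pairs $(\varphi FD,\varphi F)$ are dense in $H^2\oplus L^2(\sigma)$. Indeed, if $(u,v)$ is orthogonal to all of them, the finite measure $FD\bar u\,dx+F\bar v\,d\sigma$ annihilates $e^{irx}$ for $r\ge0$. The theorem of F.~and M.~Riesz gives $v=0$, and then the Beurling--Lax theorem gives $u=0$.

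The right-hand side of \eqref{eq:Delta} can thus be made arbitrarily small. Convergence in $H^2$ implies locally uniform convergence, so a diagonal choice yields $J_Nf\in\mathcal P_N$ with $J_Nf/\Phi_N\to f$ locally uniformly and $\Delta_N(J_Nf,f)\to0$. The latter implies the first limit in \eqref{eq:J}, and also
$$
\langle J_Nf,(J_Ng)^*\rangle=\int e^{2i\vartheta_N}fg\,\frac{\overline D}{D}\,dx+o(1).
$$

It remains to see that $e^{2i\vartheta_N}\to0$ in the weak$^*$ topology of $L^\infty(\R)$. Given $R>0$, choose $t_0$ with $a_{t_0}\ge2R$. On $[-R,R]$ the function $\vartheta_N$ is a fixed function minus
$$
\omega_N(x)=\int_{t_0}^N\arcsin(x/a_t)\,dt .
$$
The derivative $\omega_N'$ is monotone on each side of $0$ and is at least $\int_{t_0}^Ndt/a_t\to\infty$. Integration by parts shows that the integral of $e^{-2i\omega_N}$ over any subinterval tends to $0$. This suffices, since step functions are dense in $L^1$.
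\end{proof}

The matching upper bounds come from Jensen's inequality, as in Szeg\H{o}'s theory.

\begin{lem}\label{lem:upper}
Let $\Lambda_N(z)=\max\{|p(z)|^2: p\in\mathcal P_N,\ \|p\|\le1\}$.
\begin{enumerate}
\item[(i)] The functions $\Lambda_N/|\Phi_N|^2$ are locally uniformly bounded in $\C_+$, and their upper limit at $z$ is at most $1/(4\pi\im z)$.
\item[(ii)] $\Lambda_N(z)\le Ce^{8T_N/5}$ when $|z|=1$ and $|\im z|\le\cos1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|z|\le R$ and $y=\im z>0$, and let $N$ be large. Write $a=a_N$ and $P_z(x)=y/(\pi|x-z|^2)$. The harmonic measure at $z$ of the complement of $[-a,a]$ has the density
\begin{equation}\label{eq:hm}
\Omega_z(x)=\frac1{\pi\sqrt{a^2-x^2}}\,\im\frac{\sqrt{a^2-z^2}}{x-z}
=\frac{(1+O(1/a))\,P_z(x)}{\sqrt{1-x^2/a^2}},\qquad|x|<a.
\end{equation}
The error term is uniform in $x$ and $z$, because $\sqrt{a^2-z^2}$ has real part $a+O(1/a)$ and imaginary part $O(y/a)$.

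Let $p\in\mathcal P_N$ with $\|p\|=1$. Off the segment, $\log|p|-U_N$ is subharmonic and bounded above. By \eqref{eq:UQ} and Jensen's inequality,
\begin{align*}
\log|p(z)|^2-2U_N(z)&\le\int_{-a}^a\Omega_z\log\frac{|p|^2he^{-Q}}{\Omega_z}\,dx
+\int_{-a}^a\Omega_z\log\frac{\Omega_z}{h}\,dx\\
&\le\int_{-a}^a\Omega_z\log\frac{\Omega_z}{h}\,dx .
\end{align*}
For $a/2<|x|<a$ we have $P_z(x)\le Ca^{-2}$ and $\log(1/h)\le a^\rho$, so this part of the last integral is at most $Ca^{\rho-1}$. For $|x|\le a/2$ we have $\Omega_z\le2P_z\le1/y$, and the integrand has the integrable majorant $2P_z\,(\log^+(1/y)+\log^+(1/h))$. Consequently
\begin{equation}\label{eq:maj}
\log\Lambda_N(z)\le2U_N(z)+1+2\log^+\frac1y+2\int P_z\log^+\frac1h\,dx .
\end{equation}
Since $\Omega_z\to P_z$ pointwise, Fatou's lemma also gives
$$
\limsup_{N\to\infty}\bigl(\log\Lambda_N(z)-2U_N(z)\bigr)
\le\int P_z\log\frac{P_z}{h}\,dx=-\log\bigl(4\pi y|D(z)|^2\bigr).
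$$
This proves (i).

The last three terms of \eqref{eq:maj} are integrable with respect to area over the half-disc. For the last term this follows from Fubini's theorem, since the area integral of $P_z(x)$ is $O(1/(1+x^2))$. Also $\Lambda_N(\bar z)=\Lambda_N(z)$. For $z$ as in (ii), apply the mean value inequality to $\log|p|^2$ on the disc with centre $z$ and radius $1/5$. On this disc $U_N\le4T_N/5$ for large $N$, by \eqref{eq:loc} and $\cos1+1/5<3/4$. This proves (ii).
\end{proof}

The next lemma takes the place of the space of entire functions used in \cite{BS}.

\begin{lem}\label{lem:limit}
Every sequence $p_N\in\mathcal P_N$ with $\|p_N\|\le1$, defined for infinitely many $N$, has a subsequence along which
\begin{equation}\label{eq:fg}
p_N/\Phi_N\to f,\qquad p_N^*/\Phi_N\to g
\end{equation}
locally uniformly in $\C_+$, where $f,g\in H^2$ and $\|f\|_{H^2}^2+\|g\|_{H^2}^2\le1$. Moreover, $(J_Nf)^*/\Phi_N\to0$ locally uniformly for every $f\in H^2$.
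\end{lem}

\begin{proof}
For $w\in\C_+$ define $\kappa_{N,w}\in\mathcal P_N$ by $\langle p,\kappa_{N,w}\rangle=p(w)/\Phi_N(w)$ for $p\in\mathcal P_N$. Lemma~\ref{lem:upper} gives $\limsup\|\kappa_{N,w}\|^2\le K_w(w)$. By Lemma~\ref{lem:J}, both $\|J_NK_w\|^2$ and $\langle J_NK_w,\kappa_{N,w}\rangle$ tend to $K_w(w)$. Expanding the square we get
\begin{equation}\label{eq:kappa}
\|\kappa_{N,w}-J_NK_w\|\to0 .
\end{equation}

Holomorphic limits \eqref{eq:fg} exist along a subsequence by Lemma~\ref{lem:upper} and Montel's theorem. Consider finite sums $u=\sum\xi_jK_{w_j}$ and $v=\sum\zeta_jK_{w_j}$, and let $u_N,v_N$ be the same sums with $\kappa_{N,w_j}$ in place of $K_{w_j}$. By \eqref{eq:J} and \eqref{eq:kappa}, $\|u_N+v_N^*\|^2\to\|u\|_{H^2}^2+\|v\|_{H^2}^2$. Taking the scalar product with $p_N$ and passing to the limit, we find
$$
\Bigl|\sum\overline{\xi_j}f(w_j)+\sum\zeta_j\overline{g(w_j)}\Bigr|^2
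\le\|u\|_{H^2}^2+\|v\|_{H^2}^2 .
$$
The Riesz representation theorem now gives the assertion about $f$ and $g$.

Finally, $\langle(J_Nf)^*,\kappa_{N,w}\rangle\to0$ by \eqref{eq:J} and \eqref{eq:kappa}. This is pointwise convergence of $(J_Nf)^*/\Phi_N$ to $0$, and it is locally uniform by Lemma~\ref{lem:upper}.
\end{proof}

\medskip
{\it Proof of Theorem~\ref{thm:line}}

Write $T=T_N$. Following \cite{Sz}, we first localize the integral
$$
2\pi\|p\|_\T^2=\int_{-\pi/2}^{\pi/2}\bigl(|p(ie^{it})|^2+|p^*(ie^{it})|^2\bigr)\,dt
$$
at $t=0$. The range $|t|>1$ contributes at most $Ce^{8T/5}\|p\|^2$ by Lemma~\ref{lem:upper}(ii). The function $U_N(ie^{it})$ is even and equals $T$ at $0$. By \eqref{eq:loc} and Cauchy's estimates, its second derivative divided by $T$ tends to $-\cos t$ uniformly on $[-1,1]$. Since $\cos1>1/2$, it follows that
\begin{equation}\label{eq:gauss}
w_N(s):=\Bigl|\frac{\Phi_N(ie^{is/\sqrt T})}{\Phi_N(i)}\Bigr|^2\to e^{-s^2},
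\qquad w_N(s)\le Ce^{-s^2/2},\qquad |s|\le\sqrt T .
\end{equation}

For a function $f$ holomorphic in $\C_+$, let $\alpha_j(f)$ be the $j$th Taylor coefficient of $f(ie^{it})$ at $t=0$. For $p\in\mathcal P_N$ put
$$
R_p(s)=\sum_{j=0}^k\alpha_j(p/\Phi_N)\,T^{(k-j)/2}s^j .
$$
By Lemma~\ref{lem:upper}(i) and Cauchy's estimates, $|\alpha_j(p/\Phi_N)|\le C\|p\|$ for $j\le k$, and
\begin{equation}\label{eq:taylor}
\Bigl|T^{k/2}\frac{p}{\Phi_N}\bigl(ie^{is/\sqrt T}\bigr)-R_p(s)\Bigr|
\le CT^{-1/2}|s|^{k+1}\|p\|,\qquad|s|\le\sqrt T .
\end{equation}
On the polynomials of degree at most $k$ we use the norm
$$
[R]^2=\frac{4\sqrt\pi\,8^k}{k!}\int_{-\infty}^\infty|R(s)|^2e^{-s^2}\,ds .
$$
This space has finite dimension. So by \eqref{eq:gauss}, integrating against $w_N$ over $|s|\le\sqrt T$ instead changes the norm by a factor $1+o(1)$, uniformly in $R$. Combining this with \eqref{eq:taylor}, \eqref{eq:ell} and \eqref{eq:Phi}, we obtain
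\begin{equation}\label{eq:main}
\sqrt{\ell_{N,k}}\,\|p\|_\T=(1+o(1))\bigl([R_p]^2+[R_{p^*}]^2\bigr)^{1/2}+o(1)\|p\|,
\end{equation}
uniformly for $p\in\mathcal P_N$.

Let $\chi_k$ be the monic Hermite polynomial of degree $k$. It has the least norm among monic polynomials of that degree, and $\int\chi_k^2e^{-s^2}ds=\sqrt\pi\,k!\,2^{-k}$, so $[\chi_k]^2=4^{k+1}\pi$. If $f\in H^2$ and $\alpha_j(f)=0$ for all $j<k$, then the expansion of $f$ in the basis $(e_j)$ begins with $e_k$. Since $|\alpha_k(e_k)|^2=1/(4^{k+1}\pi)$, such an $f$ satisfies
\begin{equation}\label{eq:jet}
|\alpha_k(f)|^2[\chi_k]^2=|\langle f,e_k\rangle_{H^2}|^2 .
\end{equation}

For the lower bound let $X_N$ consist of those $p\in\mathcal P_N$ for which both $R_p$ and $R_{p^*}$ are multiples of $\chi_k$. This is a subspace of codimension at most $2k$. Take any unit vectors $p_N\in X_N$. From any subsequence we can extract a further one as in Lemma~\ref{lem:limit}, and along it the Taylor coefficients converge. Since $R_{p_N}=\alpha_k(p_N/\Phi_N)\chi_k$ stays bounded, we have $\alpha_j(f)=0$ for $j<k$, and the same holds for $g$. By \eqref{eq:main} and \eqref{eq:jet},
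$$
\ell_{N,k}\|p_N\|_\T^2\to|\langle f,e_k\rangle_{H^2}|^2+|\langle g,e_k\rangle_{H^2}|^2\le1 .
$$
Hence
\begin{equation}\label{eq:lower}
\|p\|^2\ge(1-o(1))\,\ell_{N,k}\|p\|_\T^2\qquad\text{uniformly for }p\in X_N,
\end{equation}
and the min-max principle gives $\la_{N,2k}\ge(1-o(1))\ell_{N,k}$.

For the upper bound let $Y_N$ be spanned by $J_Ne_j$ and $(J_Ne_j)^*$, $0\le j\le k$. The Gram matrix of these polynomials tends to the identity by \eqref{eq:J}, so $\dim Y_N=2k+2$ for large $N$. Take any unit vectors $p_N\in Y_N$. From any subsequence extract a further one along which their coordinates converge. By Lemmas~\ref{lem:J} and~\ref{lem:limit}, \eqref{eq:fg} then holds with $f,g$ in the span of $e_0,\dots,e_k$ and $\|f\|_{H^2}^2+\|g\|_{H^2}^2=1$.

If $\alpha_j(f)\ne0$ or $\alpha_j(g)\ne0$ for some $j<k$, then $[R_{p_N}]^2+[R_{p_N^*}]^2\to\infty$. Otherwise $f$ and $g$ are multiples of $e_k$, and the minimal property of $\chi_k$ together with \eqref{eq:jet} gives
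$$
\liminf\bigl([R_{p_N}]^2+[R_{p_N^*}]^2\bigr)
\ge\bigl(|\alpha_k(f)|^2+|\alpha_k(g)|^2\bigr)[\chi_k]^2=1 .
$$
By \eqref{eq:main} we conclude that $\|p\|^2\le(1+o(1))\ell_{N,k}\|p\|_\T^2$ uniformly on $Y_N$. Thus $\la_{N,2k+1}\le(1+o(1))\ell_{N,k}$. $\quad\square$

\medskip
{\it Proof of Theorem~\ref{thm:half}}

Since $\mu$ is symmetric, its matrix $\mathcal H_{2N}$ is the direct sum of two blocks, belonging to the even and to the odd polynomials. The even block is the matrix $\mathcal H_N$ of $\nu$.

Symmetry also gives $\Phi_{2N}(-\bar z)=\overline{\Phi_{2N}(z)}$. For even or odd $p\in\mathcal P_{2N}$ it follows that $R_{p^*}(s)=\pm\overline{R_p(-s)}$ for real $s$. As $\chi_k$ is real and either even or odd, the two requirements defining $X_{2N}$ coincide for such $p$. So $X_{2N}$ has codimension at most $k$ within each parity class. Number the eigenvalues of each block from $0$. By \eqref{eq:lower}, eigenvalue number $k$ of either block is at least $(1-o(1))\ell_{2N,k}$.

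The same holds for $k+1$, and $\ell_{2N,k+1}/\ell_{2N,k}\to\infty$. By Theorem~\ref{thm:line}, the $2k+2$ smallest eigenvalues of the whole matrix are at most $(1+o(1))\ell_{2N,k}$. For large $N$ at most $k+1$ of them come from either block, hence exactly $k+1$ from each. This gives the upper bound for the even block. $\quad\square$

\medskip
{\it Proof of Theorem~\ref{thm:conj}}

The measure $t^\alpha e^{-\sqrt t}\,dt$ is the image of $|x|^{2\alpha+1}e^{-|x|}\,dx$. Conditions (a)--(d) hold with $\psi(t)=t$, $h(x)=|x|^{2\alpha+1}$ and $\sigma=0$. We have $S=1$, because $\int\log|x|/(1+x^2)\,dx=0$. Furthermore $a_t=\pi t$, and with $a=2\pi N$,
$$
T_{2N}=\frac1\pi\Bigl(a\arsinh\frac1a+\arsinh a\Bigr)=\frac1\pi\log(4\pi eN)+o(1).
$$
Inserting this in \eqref{eq:ell} and applying Theorem~\ref{thm:half} gives the result. $\quad\square$

\section{Additional results}

Let $\mathcal K_N(z,w)$ be the reproducing kernel of $\mathcal P_N$ in $L^2(\mu)$, so that $\mathcal K_N(z,z)=\Lambda_N(z)$. The trace of $\mathcal H_N^{-1}$ is the sum of the squared coefficients of the first $N+1$ orthonormal polynomials. For indeterminate measures it stays bounded, and this is the Hilbert--Schmidt property used in \cite{BS}. For our measures we can give its rate of growth.

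\begin{thm}\label{thm:kernel}
Locally uniformly for $z,w\in\C_+$,
$$
\mathcal K_N(z,w)\sim\frac{i\,\Phi_N(z)\overline{\Phi_N(w)}}{2\pi(z-\bar w)} .
$$
Moreover $\tr\mathcal H_N^{-1}\sim2/\ell_{N,0}$.
\end{thm}

\begin{proof}
The quotient of $\mathcal K_N(z,w)$ by $\Phi_N(z)\overline{\Phi_N(w)}$ equals $\langle\kappa_{N,w},\kappa_{N,z}\rangle$, which tends to $K_w(z)$ by \eqref{eq:kappa} and \eqref{eq:J}. The quotients are holomorphic in $(z,\bar w)$ and locally uniformly bounded, so the convergence is locally uniform. By Lemma~\ref{lem:upper}(ii) and \eqref{eq:gauss},
$$
\tr\mathcal H_N^{-1}=\frac1\pi\int_{-\pi/2}^{\pi/2}\Lambda_N(ie^{it})\,dt
\sim\frac1\pi\cdot\frac{|\Phi_N(i)|^2}{4\pi}\sqrt{\frac{\pi}{T_N}}=\frac2{\ell_{N,0}} .
$$
\end{proof}

For weights which decay more slowly than every exponential, Theorem~\ref{thm:line} becomes a quantitative form of Krein's criterion.

\begin{thm}\label{thm:krein}
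Suppose that $Q(x)=o(x)$ as $x\to\infty$. Let $w=he^{-Q}$ and
$$
I_N=\frac1\pi\int_{-a_N}^{a_N}\frac{-\log w(x)}{1+x^2}\,dx .
$$
Then $\la_{N,0}\sim2(2\pi)^{3/2}\sqrt{I_N}\,e^{-I_N}$.
\end{thm}

\begin{proof}
Let $a=a_N$. The function $U_N(z)-NV(z/a)$ is bounded and harmonic off $[-a,a]$, with boundary values $Q/2$. Evaluating it at $i$ gives
$$
2T_N=2N\arsinh\frac1a+\int_{-a}^aQ\,\Omega_i\,dx .
$$
The first term tends to $0$, since $N\le\psi(a)\le Q(ea)=o(a)$. By \eqref{eq:hm} we have $\Omega_i\ge P_i$ on $(-a,a)$, the integral of $\Omega_i-P_i$ over this interval tends to $0$, and
$$
\int_{-a}^a|x|\,(\Omega_i-P_i)\,dx=\frac2\pi\arsinh a-\frac1\pi\log(1+a^2)=O(1).
$$
For every $\varepsilon>0$ we have $0\le Q(x)\le\varepsilon|x|+C_\varepsilon$. Hence $I_N=2T_N-\log S+o(1)$, and Theorem~\ref{thm:line} applies.
\end{proof}

The logarithmic integrability of $h$ cannot be dispensed with. Suppose that (a)--(c) hold and $\int\log h/(1+x^2)\,dx=-\infty$. Replacing $h$ by $h+\varepsilon$ increases the eigenvalues and makes (d) true, and the corresponding constant $S$ tends to $0$ with $\varepsilon$. Therefore $\la_{N,0}=o(T_N^{1/2}e^{-2T_N})$ in this case.

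Two examples show what happens on either side of the critical weight.

\begin{ex}
For the weight $t^\alpha e^{-t^\beta}$ on $(0,\infty)$ with $\alpha>-1$ and $1/2<\beta<3/2$,
$$
\la_{N,0}\sim8\pi^{3/2}\sqrt{\tau}\,\exp\Bigl(-2\tau-\frac1{\cos\pi\beta}\Bigr),
\qquad
\tau=\frac{4\beta N}{2\beta-1}
\Bigl(\frac{\Gamma(\beta+\frac12)}{2\sqrt\pi\,\Gamma(\beta)N}\Bigr)^{1/(2\beta)} .
$$
\end{ex}

Here $S=1$ and $n(s)=cs^{2\beta}$ with $c=\Gamma(\beta+\frac12)/(\sqrt\pi\,\Gamma(\beta))$. Thus
$$
T_{2N}-\tau\to2\beta c\int_0^\infty s^{2\beta-1}\Bigl(\arsinh\frac1s-\frac1s\Bigr)\,ds
=\frac1{2\cos\pi\beta},
$$
where integration by parts reduces the integral to a beta integral. For $\alpha=0$ and $\beta=1$ we recover Szeg\H{o}'s formula $\la_{N,0}\sim2^{7/2}\pi^{3/2}eN^{1/4}e^{-4\sqrt N}$.

\begin{ex}
For the weight $\exp(-|x|/\log(e+|x|))$ on $\R$ there is a constant $C>0$ such that
$$
\la_{N,0}\sim C\,\frac{\sqrt{\log\log N}}{(\log N)^{2/\pi}} .
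$$
\end{ex}

After moving a factor bounded above and below into $h$, this weight satisfies (a)--(d), with $\psi(t)$ asymptotic to $t/\log t$. By \eqref{eq:n} we have $\log a_N\sim\log N$. Hence $I_N-\frac2\pi\log\log N$ has a finite limit, and Theorem~\ref{thm:krein} gives the formula.

\begin{thebibliography}{99}

\bibitem{BCI} C. Berg, Y. Chen and M. E. H. Ismail, Small eigenvalues of large Hankel matrices: the indeterminate case, Math. Scand. {\bf 91} (2002), 67--81.

\bibitem{BS1} C. Berg and R. Szwarc, The smallest eigenvalue of Hankel matrices, Constr. Approx. {\bf 34} (2011), 107--133.

\bibitem{BS} C. Berg and R. Szwarc, Closable Hankel operators and moment problems, arXiv preprint, May 2019.

\bibitem{BR} V. S. Buyarov and E. A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, Sb. Math. {\bf 190} (1999), 791--802.

\bibitem{CL} Y. Chen and N. Lawrence, Small eigenvalues of large Hankel matrices, J. Phys. A {\bf 32} (1999), 7305--7315.

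\bibitem{CLu} Y. Chen and D. S. Lubinsky, Smallest eigenvalues of Hankel matrices for exponential weights, J. Math. Anal. Appl. {\bf 293} (2004), 476--495.

\bibitem{CSZ} Y. Chen, J. Sikorowski and M. Zhu, Smallest eigenvalue of large Hankel matrices at critical point: comparing conjecture with parallelised computation, Appl. Math. Comput. {\bf 363} (2019), 124628.

\bibitem{G} J. B. Garnett, {\it Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{KM} T. Kriecherbauer and K. T.-R. McLaughlin, Strong asymptotics of polynomials orthogonal with respect to Freud weights, Internat. Math. Res. Notices (1999), 299--333.

\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, Asymptotics for orthogonal polynomials defined by a recurrence relation, Constr. Approx. {\bf 1} (1985), 231--248.

\bibitem{Sz} G. Szeg\H{o}, On some Hermitian forms associated with two given curves of the complex plane, Trans. Amer. Math. Soc. {\bf 40} (1936), 450--461.

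\bibitem{WW} H. Widom and H. Wilf, Small eigenvalues of large Hankel matrices, Proc. Amer. Math. Soc. {\bf 17} (1966), 338--344.

\end{thebibliography}

\end{document}
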